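\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lie}{\pounds}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Nh}{\mathsf{N}}
\newcommand{\Rho}{\mathsf{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\medskip\noindent$\bullet$ \textbf{Step #1: #2.}\ }

\title{Einstein metrics with a twisting non-shearing congruence\\
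of null geodesics: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Lorentzian Einstein metric, in even dimension greater than four,
with a twisting non-shearing congruence of null geodesics. Taghavi-Chabert
showed that, under an algebraic condition on the Weyl tensor, such a metric
belongs locally to an explicit three-parameter family over an almost
CR--Einstein manifold. His proof rests on a computer-assisted calculation of
the full curvature tensor.

We prove the same theorem by hand, the non-integrable case included. The
covariant derivative of a generator of the congruence splits the screen
bundle canonically, and one trace of the Ricci identity then puts the metric
in a normal form. Two applications of the Bochner formula, together with
Schur's lemma, do the rest.
\end{abstract}

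\section{Introduction}\label{sec:intro}

Let $k$ be a null vector field on a Lorentzian manifold whose integral curves
are geodesics. The congruence formed by these curves is \emph{non-shearing} if
the flow of $k$ preserves the conformal structure of $k^\perp/\langle k\rangle$,
and \emph{twisting} if the $1$-form $\kappa$ dual to $k$ satisfies
$\kappa\wedge\dd\kappa\neq0$ everywhere. In dimension four, the Goldberg--Sachs
theorem \cite{GS} ties non-shearing congruences to algebraically special
Einstein metrics. The twisting solutions form a large class, which can be
described by CR data on the space of geodesics \cite{LN}.

Higher dimensions are far more rigid. If $k$ is aligned with the Weyl tensor,
a non-shearing congruence can twist only when the dimension is even
\cite{OPP07}. Einstein examples are provided by the Taub--NUT metrics over
K\"ahler--Einstein manifolds \cite{BB,PP,AGSS} and by the Fefferman--Einstein
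metrics \cite{Leitner}. The Ricci-flat six-dimensional case was treated in
\cite{Ortaggio} under stronger assumptions on the Weyl tensor. The general
classification, Theorem~\ref{thm:main} below, is due to Taghavi-Chabert
\cite{TC}. It has since been recast in the language of Fefferman spaces
\cite{TC23}, and it is an ingredient in the study of charged Kerr--Schild
metrics \cite{OS,SO}.

The purpose of this note is to give a short proof of that classification. The
terminology is recalled in Sections \ref{sec:conf} to \ref{sec:Rob}. We denote
by $\varpi:\mc{M}\to\ul{\mc{M}}$ the projection onto the local leaf space of the
congruence, and we omit $\varpi^*$ from the notation. The first statement does
not involve the Einstein condition.

\begin{thm}[{\cite[Theorem 1.1]{TC}}]\label{thm:twist}
Let $(\mc{M},\mathbf{c},K)$ be an optical geometry of dimension $2m+2$, $m>1$,
whose congruence is geodesic, twisting and non-shearing, and let $k$ span $K$.
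These conditions are equivalent:
\begin{enumerate}
\item $W(k,v,k,v)=0$ for all $v\in K^\perp$;
\item the twist induces an almost Robinson structure $(N,K)$;
\item the twist induces on $\ul{\mc{M}}$ a partially integrable contact almost
CR structure $(H,J)$ of positive definite signature.
\end{enumerate}
\end{thm}

The main result is the following.

\begin{thm}[{\cite[Theorem 1.2]{TC}}]\label{thm:main}
Let $(\mc{M},\mathbf{c},K)$ and $k$ be as in Theorem~\ref{thm:twist}. Assume that
\begin{equation}\label{eq:hyp}
W(k,v,k,\cdot)=0\qquad\text{for all } v\in K^\perp ,
\end{equation}
and that on some open set $\mathbf{c}$ contains a metric $\wh g$ with
$\Ric=\Lambda\wh g$, where $\Lambda$ is constant. Then the twist induces
structures $(N,K)$ and $(H,J)$ as in Theorem~\ref{thm:twist}. Near each point of
that open set there are a function $\phi$, a contact form $\theta$ for $H$ with
Levi form $h$, and constants $\ul\Lambda$, $\ul c$ such that:
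\begin{itemize}
\item $(\phi,\varpi)$ is a diffeomorphism onto an open subset of
$(-\frac\pi2,\frac\pi2)\times\ul{\mc{M}}$;
\item $(H,J,\theta)$ is almost CR--Einstein, with Webster--Ricci scalar
$\ul\Sc=m\ul\Lambda+\|\Nh\|_h^2$, where $\Nh$ is the Nijenhuis tensor;
\item the metric is
\begin{equation}\label{eq:metric}
\wh g=\sec^2\phi\,\bigl(2\,\kappa\odot\lambda+h\bigr),\qquad
\kappa=2\theta,\qquad \lambda=\dd\phi+\lambda_0\,\theta ,
\end{equation}
where
\begin{multline}\label{eq:lambda0}
\lambda_0=\frac{\ul\Lambda}{2m+2}
+\Bigl(\frac{\Lambda}{2m+1}-\frac{\ul\Lambda}{2m+2}\Bigr)
\Bigl(\sum_{j=0}^m a_j\cos^{2j}\phi-2a_m\cos^{2m+2}\phi\Bigr)\\
+\ul c\,\cos^{2m+1}\phi\,\sin\phi ,
\end{multline}
with $a_0=1$ and $a_j=\frac{2m-2j+4}{2m-2j+1}\,a_{j-1}$ for $1\le j\le m$.
\end{itemize}
Moreover, these conditions are equivalent:
\begin{enumerate}
\item $W(k,u,v,w)=0$ for all $u,v,w\in N$;
\item $(N,K)$ is integrable;
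\item $(H,J)$ is integrable.
\end{enumerate}
\end{thm}

The proof in \cite{TC} follows the four-dimensional method of \cite{LN}. The
whole curvature tensor of a non-expanding metric in $\mathbf{c}$ is found with
the help of computer algebra, and the Einstein equations for a rescaling of that
metric are integrated in eight steps. A separate argument with the second
Bianchi identities of the Webster--Tanaka connection shows that $\ul\Lambda$ is
constant. We avoid these calculations as follows.
\begin{itemize}
\item We work with $\wh g$ itself, and use the eigenbundles of $\nabla k$ to
split the screen bundle. Just two quantities then obstruct the normal form
\eqref{eq:metric}. They enter $\Ric(k,\cdot)$ through linearly independent
functions of the affine parameter, and so both vanish.
\item In the normal form, the two further blocks of the Ricci tensor that we
need come from the Bochner formula, without passing through the Riemann tensor.
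The first of them gives at once the Reeb symmetry, the transverse Einstein
equation and a first-order equation for $\lambda_0$.
\item The constancy of $\ul\Lambda$ is then Schur's lemma.
\end{itemize}

The tools are classical. The proof of Theorem~\ref{thm:twist} is the Sachs
equation argument of \cite{OPP07,TC}. Integrating the Ricci identities in a
frame parallel along the geodesics is the method of Newman and Penrose
\cite{NP}, carried to higher dimensions in \cite{OPP07,OPP09}. For the Bochner
formula see \cite{YB}. Lemma~\ref{lem:aK}, which translates the transverse
Einstein equation into Webster's calculus, is in \cite[Section 4.3]{TC}, and in
\cite{Leitner} in the integrable case; we include a proof. No result of
\cite{TC} is assumed. Beyond textbook Riemannian geometry, we quote only the
existence and uniqueness of the Webster--Tanaka connection, which is needed to
state Theorem~\ref{thm:main}.

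Sections \ref{sec:conf} and \ref{sec:opt} fix conventions, and Section
\ref{sec:CR} deals with almost CR structures. Theorem~\ref{thm:twist} and the
last part of Theorem~\ref{thm:main} are proved in Section \ref{sec:Rob}. The
Einstein equations are solved in Section \ref{sec:Einstein}.

\section{Conformal geometry}\label{sec:conf}

Throughout, $(\mc{M},\mathbf{c})$ is a smooth oriented and time-oriented
Lorentzian conformal manifold of dimension $2m+2$, with $m>1$. All arguments are
local, and tensors are extended complex-multilinearly. We put
$\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$ and
$\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$, and
$\dd\alpha(X,Y)=X\alpha(Y)-Y\alpha(X)-\alpha([X,Y])$. In \cite{TC} both $\wedge$
and $\dd$ carry a factor $\frac12$, so identities between forms read the same
there and here.

Once a metric in $\mathbf{c}$ is chosen, we write it as $\ip{\cdot}{\cdot}$ and
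denote its Levi-Civita connection by $\nabla$. We set
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad
R(X,Y,U,V)=\ip{R(X,Y)U}{V},
\]
and $\Ric(U,V)=\tr R(\cdot,U)V$. The Weyl tensor $W$ and the Schouten tensor
$\Rho$ satisfy
\[
(R-W)(X,Y,U,V)=\ip YU\Rho(X,V)+\ip XV\Rho(Y,U)-\ip XU\Rho(Y,V)-\ip YV\Rho(X,U).
\]
Thus $R$ and $W$ agree on any totally null subspace, and if $k$ is null and
$v\perp k$, then
\begin{equation}\label{eq:RW}
R(v,k,k,\cdot)=W(v,k,k,\cdot)+\Rho(k,k)\ip v\cdot-\Rho(k,v)\ip k\cdot .
\end{equation}

For a vector field $V$, let $\nabla V$ be the endomorphism $Y\mapsto\nabla_YV$.
As $\nabla$ is torsion-free, the definition of $R$ can be rearranged into
\begin{equation}\label{eq:Ricci-id}
R(\cdot,U)V=\nabla(\nabla_UV)-\nabla_U(\nabla V)-\nabla V\circ\nabla U .
\end{equation}
The trace of this identity is the \emph{Bochner formula}, valid in any signature:
\begin{equation}\label{eq:Bochner}
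\Ric(U,V)=\dv(\nabla_UV)-U(\dv V)-\tr(\nabla U\circ\nabla V).
\end{equation}

\section{Optical geometries}\label{sec:opt}

An \emph{optical geometry} $(\mc{M},\mathbf{c},K)$ is given by an oriented null
line distribution $K$; see \cite{FLT}. Its \emph{screen bundle} is
$H_K=K^\perp/K$. We assume that the integral curves of $K$ are geodesics. Choose
a metric in $\mathbf{c}$ and a positively oriented section $k$ of $K$ with
$\nabla_kk=0$, and put
\[
\kappa=\ip k\cdot,\qquad B=\nabla k .
\]
Then $Bk=0$, the image of $B$ lies in $K^\perp$, and
\begin{equation}\label{eq:dkappa}
\dd\kappa(X,Y)=\ip{BX}Y-\ip X{BY}.
\end{equation}
Hence $\kappa(k)=0$ and $\dd\kappa(k,\cdot)=0$, so that $\kappa$ is the pullback
of a $1$-form on $\ul{\mc{M}}$. We denote the kernel of that form by $H$; thus
$H_K=\varpi^*H$. We shall use the Ricci identity for $k$ in the two forms
\begin{align}
\nabla_kB+B^2&=-R(\cdot,k)k , \label{eq:Riccati}\\
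R(X,Y)k&=\nabla_X(BY)-\nabla_Y(BX)-B[X,Y], \label{eq:Codazzi}
\end{align}
of which the first is \eqref{eq:Ricci-id} with $U=V=k$.

Both $B$ and $\nabla_k$ preserve $K$ and $K^\perp$, and therefore act on $H_K$.
Let $\rho$ be the endomorphism induced by $B$. The congruence is non-shearing
precisely when
\[
\rho=\epsilon\,\Id+\tau ,
\]
with $\epsilon$ a function and $\tau$ skew-symmetric. It is twisting precisely
when the \emph{twist} $\tau$ vanishes nowhere. Both properties are assumed from
now on. By \eqref{eq:dkappa}, other choices of the metric and of $k$ multiply
$\tau$ by a positive function.

\section{Partially integrable contact almost CR structures}\label{sec:CR}

\subsection{Webster--Tanaka connections}

Let $J$ be a complex structure on a distribution $H$ of rank $2m$ on a manifold
$\ul{\mc{M}}$ of dimension $2m+1$, with $\pm\ii$-eigenbundles $H^{(1,0)}$ and
$H^{(0,1)}$. The pair $(H,J)$ is a \emph{partially integrable contact almost CR
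structure of positive definite signature} if, for some $1$-form $\theta$ with
kernel $H$, the \emph{Levi form} $h=\dd\theta(\cdot,J\cdot)$ is symmetric and
positive definite on $H$. Symmetry says that
$[H^{(1,0)},H^{(1,0)}]\subset{}^\C H$, and non-degeneracy that $H$ is contact.
The structure is \emph{integrable} if $H^{(1,0)}$ is involutive.

Fix such a $\theta$. Its \emph{Reeb field} $e_0$ is defined by $\theta(e_0)=1$
and $\dd\theta(e_0,\cdot)=0$, and we extend $h$ by $h(e_0,\cdot)=0$. Take a
unitary frame $Z_\alpha$ of $H^{(1,0)}$, and let
$\theta,\theta^\alpha,\theta^{\bar\alpha}$ be dual to $e_0,Z_\alpha,\bar
Z_\alpha$. In this section repeated Greek indices are summed, whatever their
position, and barring all the indices of a real tensor conjugates its
components. The \emph{Nijenhuis tensor} is
\[
\Nh_{\alpha\beta\gamma}=h([Z_\alpha,Z_\beta],Z_\gamma),\qquad
\|\Nh\|_h^2=\Nh_{\alpha\beta\gamma}\Nh_{\bar\alpha\bar\beta\bar\gamma}.
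\]
It is skew in its first two indices, and its cyclic sum vanishes because
$\dd\theta$ is closed.

There are unique $1$-forms $\Gamma_\beta{}^\alpha$, forming a skew-Hermitian
matrix, and a unique symmetric tensor $\mathsf{A}_{\alpha\beta}$ such that
\begin{equation}\label{eq:structure}
\dd\theta^\alpha=\theta^\beta\wedge\Gamma_\beta{}^\alpha
+\mathsf{A}_{\bar\alpha\bar\beta}\,\theta\wedge\theta^{\bar\beta}
-\tfrac12\Nh_{\bar\beta\bar\gamma\bar\alpha}\,
\theta^{\bar\beta}\wedge\theta^{\bar\gamma};
\end{equation}
see \cite[Section 2]{Matsumoto}. The \emph{Webster--Tanaka connection} is given
by $\ul\nabla e_0=0$ and $\ul\nabla Z_\beta=\Gamma_\beta{}^\alpha Z_\alpha$, and
$\mathsf{A}$ is its \emph{pseudo-Hermitian torsion}. If $\ul R$ denotes its
curvature, the \emph{Webster--Ricci tensor} and \emph{scalar} are
\[
\ul\Ric_{\alpha\bar\beta}=h\bigl(\ul R(Z_\gamma,\bar Z_\gamma)Z_\alpha,\bar
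Z_\beta\bigr),\qquad \ul\Sc=\ul\Ric_{\alpha\bar\alpha}.
\]
We abbreviate
$n_{\alpha\bar\beta}=\Nh_{\alpha\gamma\delta}\Nh_{\bar\beta\bar\gamma\bar\delta}$.

\begin{defn}[{\cite[Definition 4.1]{TC}}]\label{def:CRE}
The triple $(H,J,\theta)$ is \emph{almost CR--Einstein} if $\mathsf{A}=0$,
$\ul\nabla_{\bar\gamma}\Nh_{\gamma(\alpha\beta)}=0$, and
$\ul\Ric_{\alpha\bar\beta}-n_{\alpha\bar\beta}$ is a multiple of
$h_{\alpha\bar\beta}$.
\end{defn}

In \cite{TC} the last condition is written with the Webster--Schouten tensor,
whose tracefree part is that of $\frac1{m+2}\ul\Ric$.

\subsection{Relation to almost K\"ahler geometry}

Let $\mc{Q}$ be the local leaf space of the Reeb field. If $\Lie_{e_0}h=0$, then
$h$, $\dd\theta$ and hence $J$ descend to an almost K\"ahler structure on
$\mc{Q}$. Write $\Ric^h$ for the Riemannian Ricci tensor of $(\mc{Q},h)$.

\begin{lem}\label{lem:aK}
Suppose that $\Lie_{e_0}h=0$. Then $\mathsf{A}=0$, and
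\[
\Ric^h_{\alpha\beta}=2\,\ul\nabla_{\bar\gamma}\Nh_{\gamma(\alpha\beta)},\qquad
\Ric^h_{\alpha\bar\beta}=\ul\Ric_{\alpha\bar\beta}-n_{\alpha\bar\beta}.
\]
In particular, if $\Ric^h=\ul\Lambda h$, then $(H,J,\theta)$ is almost
CR--Einstein and $\ul\Sc=m\ul\Lambda+\|\Nh\|_h^2$.
\end{lem}

\begin{proof}
Choose the $\theta^\alpha$ to be pullbacks from $\mc{Q}$. Inserting $e_0$ into
\eqref{eq:structure} gives $\mathsf{A}=0$ and $\Gamma_\beta{}^\alpha(e_0)=0$. By
uniqueness, the forms $\Gamma_\beta{}^\alpha$ are invariant under the Reeb flow.
So $\ul\nabla$ descends to a connection on $\mc{Q}$ that preserves $h$ and $J$
(the canonical Hermitian connection, see \cite{Gauduchon}). By
\eqref{eq:structure}, its torsion is
$\Tor(Z_\alpha,Z_\beta)=-\Nh_{\alpha\beta\gamma}\bar Z_\gamma$,
$\Tor(Z_\alpha,\bar Z_\beta)=0$. Define a real tensor $\xi$ by
\[
\xi_{Z_\alpha}Z_\beta=\Nh_{\gamma\beta\alpha}\bar Z_\gamma,\qquad
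\xi_{Z_\alpha}\bar Z_\beta=0 .
\]
The symmetries of $\Nh$ show that each $\xi_X$ is skew and that
$\xi_XY-\xi_YX=-\Tor(X,Y)$. Hence $\ul\nabla+\xi$ is the Levi-Civita connection
of $h$, and its curvature is
\[
R^h(X,Y)=\ul R(X,Y)+(\ul\nabla_X\xi)_Y-(\ul\nabla_Y\xi)_X+[\xi_X,\xi_Y]
+\xi_{\Tor(X,Y)} .
\]
Since $\ul R(X,Y)$ preserves types and $\xi_X$ reverses them, we read off
\[
R^h_{\bar\gamma\alpha\beta\gamma}=\ul\nabla_{\bar\gamma}\Nh_{\gamma\beta\alpha},
\qquad
R^h_{\gamma\bar\gamma\alpha\bar\beta}=\ul\Ric_{\alpha\bar\beta}+n_{\alpha\bar\beta},
\qquad
R^h_{\gamma\alpha\bar\beta\bar\gamma}=-n_{\alpha\bar\beta}.
\]
Here the second $n$ comes from the torsion term and the first from the
commutator. By the pair symmetry and the first Bianchi identity,
\[
\Ric^h_{\alpha\beta}=R^h_{\bar\gamma\alpha\beta\gamma}
+R^h_{\bar\gamma\beta\alpha\gamma},\qquad
\Ric^h_{\alpha\bar\beta}=R^h_{\gamma\alpha\bar\beta\bar\gamma}
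+R^h_{\gamma\bar\beta\alpha\bar\gamma}
=2R^h_{\gamma\alpha\bar\beta\bar\gamma}+R^h_{\gamma\bar\gamma\alpha\bar\beta},
\]
and the lemma follows.
\end{proof}

\section{Almost Robinson structures}\label{sec:Rob}

An \emph{almost Robinson structure} $(N,K)$ is a totally null complex
distribution $N$ of rank $m+1$ with $N\cap\bar N={}^\C K$. It is
\emph{integrable} if $N$ is involutive \cite{NT}. Giving $N$ is the same as
giving an orthogonal complex structure $J$ on $H_K$, with $N$ the preimage in
${}^\C K^\perp$ of the $(-\ii)$-eigenbundle. We say that the twist
\emph{induces} $(N,K)$ if $\tau=bJ$ for a positive function $b$, and that it
induces $(H,J)$ if, in addition, $J$ descends to $H$.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let $W_k$ be the symmetric tracefree endomorphism of $H_K$ defined by
$\ip{W_kv}w=W(v,k,k,w)$. By \eqref{eq:RW}, the symmetric and skew parts of
\eqref{eq:Riccati} on $H_K$ are the Sachs equations
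\[
\tau^2+W_k=-\bigl(k\epsilon+\epsilon^2+\Rho(k,k)\bigr)\Id,\qquad
\nabla_k\tau=-2\epsilon\tau .
\]
So $W_k=0$ if and only if $\tau^2$ is a multiple of the identity. As $\tau$ is
skew and non-zero, this means that $\tau=bJ$ with $b>0$ and $J^2=-\Id$. Thus 1
and 2 are equivalent, and 3 implies 2 by definition.

Assume 2. The second Sachs equation makes $\nabla_kJ$ a multiple of $J$, so
$\nabla_kJ=0$ because $J^2=-\Id$. Hence $\Lie_kJ=\nabla_kJ-[\rho,J]=0$, and $J$
descends to $H$. By \eqref{eq:dkappa},
\begin{equation}\label{eq:Levi}
\dd\kappa=2b\,\ip{J\cdot}{\cdot}\qquad\text{on }H_K .
\end{equation}
So $\dd\kappa(\cdot,J\cdot)$ is symmetric and positive definite, which is 3.
\end{proof}

Under these conditions put $z=\epsilon+\ii b$. This is the eigenvalue of $\rho$
on $\bar N/{}^\C K$, and the adjoint of $\rho$ has the eigenvalue $\bar z$ there.
Therefore
\begin{equation}\label{eq:adjoint}
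\ip{By}w=\bar z\ip yw\qquad\text{for } y\in{}^\C K^\perp,\ w\in\bar N .
\end{equation}

\begin{prop}\label{prop:int}
Under the conditions of Theorem~\ref{thm:twist}, the three conditions at the end
of Theorem~\ref{thm:main} are equivalent.
\end{prop}

\begin{proof}
Let $u,v,w$ be sections of $\bar N$. Since $Bv-zv$ is a multiple of $k$ and $B$
preserves $\bar N$, we have $\nabla_u(Bv)\equiv z\nabla_uv$ modulo $\bar N$. By
\eqref{eq:Levi}, $[u,v]$ lies in ${}^\C K^\perp$. Hence \eqref{eq:Codazzi} and
\eqref{eq:adjoint} give
\[
W(k,w,u,v)=R(u,v,k,w)=(z-\bar z)\ip{[u,v]}w .
\]
As $z\ne\bar z$ and $\bar N^\perp=\bar N$, conjugation shows that 1 and 2 are
equivalent. Conditions 2 and 3 are equivalent because $N$ is the preimage of
$H^{(0,1)}$ under $\varpi_*$.
\end{proof}

\section{Einstein metrics}\label{sec:Einstein}

We now assume the hypotheses of Theorem~\ref{thm:main}, so that Section
\ref{sec:Rob} applies. From here on $\ip{\cdot}{\cdot}$ is the Einstein metric
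$\wh g$. By \eqref{eq:RW}, condition \eqref{eq:hyp} says that $R(v,k)k=0$ for
$v\in K^\perp$. Since $R(\cdot,k)k$ is self-adjoint, \eqref{eq:Riccati} becomes
\begin{equation}\label{eq:free}
(\nabla_kB+B^2)v=0,\qquad \ip{(\nabla_kB+B^2)Y}v=0
\qquad\text{for }v\in K^\perp,\ Y\in T\mc{M}.
\end{equation}

\subsection{Computations}

\step{1}{the affine parameter}
On the screen bundle, \eqref{eq:free} reads $kz=-z^2$, that is, $k(1/z)=1$. So
$\nu=-\operatorname{Im}(1/z)$ is positive and constant along the geodesics.
Replacing $k$ by $\nu k$ keeps $\nabla_kk=0$ and multiplies $z$ by $\nu$. After
this normalisation there is a real function $r$ such that
\begin{equation}\label{eq:z}
z=\frac1{r-\ii}=\frac{r+\ii}s,\qquad kr=1,\qquad\text{where } s=1+r^2 .
\end{equation}
We use $(r,\varpi)$ to identify a neighbourhood in $\mc{M}$ with the product of
an interval and $\ul{\mc{M}}$, the latter taken connected. Then $k=\partial_r$,
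and a prime will denote $\partial_r$. By \eqref{eq:Levi} with $b=1/s$, the contact
form $\theta=\frac12\kappa$ has Levi form $h=s^{-1}\wh g|_{H_K}$.

\step{2}{the equation $\Ric(k,v)=0$}
The endomorphism $B$ kills $k$, and $\rho$ is diagonalisable with the non-zero
eigenvalues $z$ and $\bar z$. Hence
\[
{}^\C K^\perp={}^\C K\oplus E\oplus\bar E ,
\]
where $E\subset\bar N$ is the $z$-eigenbundle of $B$. Let $S$ be the real
subbundle with ${}^\C S=E\oplus\bar E$, and let $\ell$ be the null vector field
orthogonal to $S$ with $\kappa(\ell)=1$. For $Z\in E$ put $t(Z)=\ip{B\ell}Z$. We
claim that
\begin{equation}\label{eq:claim}
Zr=0\quad\text{and}\quad t(Z)=0\qquad\text{for all }Z\in E .
\end{equation}

We first find how these two quantities depend on $r$. If a section $Z$ of
${}^\C K^\perp$ is parallel along $k$, then $y=(B-z)Z$ satisfies the linear
equation $\nabla_ky=-(B+z)y$, by \eqref{eq:free}. So $E$ is parallel along $k$,
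and hence so is $\ell$. Let $Z$ be a section of $E$ parallel along $k$. Then
$[k,Z]=-zZ$, and \eqref{eq:free} and \eqref{eq:adjoint} give
\[
(Zr)'=-z\,Zr,\qquad t(Z)'=-\ip{B^2\ell}Z=-\bar z\,t(Z).
\]
Since $z'=-z^2$, it follows that
\begin{equation}\label{eq:pq}
Zr=p\,z,\qquad t(Z)=q\,\bar z,\qquad\text{with } p'=q'=0 .
\end{equation}

Next we compute $\Ric(Z,k)$. Write $C(X,Y,U)=R(X,Y,k,U)$, and let $Z,U,V$ be any
sections of $E$. By \eqref{eq:Codazzi},
$R(U,Z)k=(Uz)Z-(Zz)U+(z-B)[U,Z]$. As $[U,Z]\in{}^\C K^\perp$, the last term is
orthogonal to $\bar V$ by the conjugate of \eqref{eq:adjoint}. Thus
\begin{equation}\label{eq:C1}
C(U,Z,\bar V)=(Uz)\ip Z{\bar V}-(Zz)\ip U{\bar V}.
\end{equation}
Similarly,
$R(\bar V,Z)k=\nabla_{\bar V}(zZ)-\nabla_Z(\bar z\bar V)-B[\bar V,Z]$. We pair this
with $Z$, using $\ip ZZ=0=\ip{\nabla_{\bar V}Z}Z$ and
\[
\ip{BY}Z=\bar z\ip YZ+\kappa(Y)\,t(Z),\qquad
\kappa([\bar V,Z])=(z-\bar z)\ip{\bar V}Z ,
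\]
which follow from \eqref{eq:adjoint} and \eqref{eq:dkappa}. The terms in
$\nabla_Z\bar V$ cancel, leaving
\begin{equation}\label{eq:C2}
C(\bar V,Z,Z)=-\mu(Z)\ip{\bar V}Z,\qquad
\mu(Z):=Z\bar z+(z-\bar z)\,t(Z).
\end{equation}
The first Bianchi identity gives
$C(\bar V,Z,U)-C(\bar V,U,Z)=C(U,Z,\bar V)$. Adding the polarisation of
\eqref{eq:C2}, we get
\[
2\,C(\bar V,Z,U)=C(U,Z,\bar V)-\mu(Z)\ip{\bar V}U-\mu(U)\ip{\bar V}Z .
\]
Now let $Z_\alpha$ be a unitary frame of $E$. The vectors $k$ and $\ell$
contribute nothing to the trace defining $\Ric(Z,k)$, because $R(Z,k)k=0$ and
$R(\ell,Z,k,k)=0$. With \eqref{eq:C1} we obtain
\[
2\,\Ric(Z,k)=2\sum_\alpha\bigl(C(Z_\alpha,Z,\bar Z_\alpha)
+C(\bar Z_\alpha,Z,Z_\alpha)\bigr)=-3(m-1)\,Zz-(m+1)\,\mu(Z).
\]

The left-hand side vanishes. Take $Z$ parallel along $k$, and substitute
\eqref{eq:pq}, $\dd z=-z^2\dd r$ and $z-\bar z=2\ii z\bar z$. After division by
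$z$,
\begin{equation}\label{eq:key}
3(m-1)\,p\,z^2+(m+1)(p-2\ii q)\,\bar z^2=0 .
\end{equation}
The functions $z^2$ and $\bar z^2$ of $r$ are linearly independent on every
interval. Since $m>1$, we conclude that $p=q=0$. This proves \eqref{eq:claim}.

Let $T=\frac12e_0$ be the Reeb field of $\kappa$, regarded as a vector field on
the product. The first half of \eqref{eq:claim} says that
$S=\ker\kappa\cap\ker\dd r$, which is the copy of $H$ in the product. By
\eqref{eq:dkappa}, the second half says that $\dd\kappa(\ell,\cdot)=0$. The kernel
of $\dd\kappa$ is spanned by $k$ and $T$, so these two fields span $S^\perp$.
Therefore
\begin{equation}\label{eq:normal}
\wh g=2\,\kappa\odot\dd r+F\,\kappa\otimes\kappa+s\,h,\qquad F:=\ip TT ,
\end{equation}
where $F$ may still depend on all the variables.

\step{3}{the equation $\Ric(X,X)=\Lambda\ip XX$ on $H$}
The volume form of \eqref{eq:normal} is a constant multiple of
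$s^m\,\dd r\wedge\kappa\wedge(\dd\kappa)^m$. Hence
\begin{equation}\label{eq:div}
\dv(fk)=s^{-m}(s^mf)',\qquad \dv(fT)=Tf ,
\end{equation}
and a vector field on $\ul{\mc{M}}$ has the same divergence for $\wh g$ as for
$\kappa\wedge(\dd\kappa)^m$. Define a symmetric endomorphism $A$ of $H$ by
$\Lie_Th=2h(A\cdot,\cdot)$. It does not depend on $r$. It is tracefree, because
$T$ preserves $(\dd\kappa)^m|_H$, a constant multiple of the volume form of $h$.

Let $X$ and $Y$ be sections of $H$ independent of $r$. Then
\begin{subequations}\label{eq:conn}
\begin{align}
\nabla_Xk&=s^{-1}(r+J)X, \label{eq:conn-k}\\
\nabla_XT&=AX+s^{-1}F\,JX+\tfrac12(XF)\,k, \label{eq:conn-T}\\
\nabla_YX&=D_YX-h\bigl((r+J)Y,X\bigr)\,T+h\bigl((rF-sA)Y,X\bigr)\,k ,
\label{eq:conn-X}
\end{align}
\end{subequations}
where $D_YX\in H$ is independent of $r$. Indeed, \eqref{eq:conn-k} is
\eqref{eq:z}. Equation \eqref{eq:conn-T} follows from
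$2\ip{\nabla_XT}\cdot=(\Lie_T\wh g+\dd T^\flat)(X,\cdot)$, where
\begin{equation}\label{eq:LieT}
T^\flat=\dd r+F\kappa,\qquad
\Lie_T\wh g=(TF)\,\kappa\otimes\kappa+2s\,h(A\cdot,\cdot).
\end{equation}
In \eqref{eq:conn-X}, the last two terms are determined by
$\ip{\nabla_YX}k=-\ip X{\nabla_Yk}$ and $\ip{\nabla_YX}T=-\ip X{\nabla_YT}$. The
factor $s$ cancels from the Koszul formula for the $H$-component, so $D_YX$ is
given by the Koszul formula for $h$, with brackets projected to $H$.

Now take $X$ with $[T,X]=0$. Its value at a given point can be prescribed, since
the flow of $T$ preserves $H$. Write $|X|^2=h(X,X)$. We apply \eqref{eq:Bochner}
with $U=V=X$. First,
\[
\nabla_XX=D_XX-r|X|^2\,T+\bigl(rF|X|^2-s\,h(AX,X)\bigr)k
\]
and $T|X|^2=2h(AX,X)$, so \eqref{eq:div} gives
\[
\dv(\nabla_XX)=\dv(D_XX)-(2m+4)\,r\,h(AX,X)+s^{-m}(s^mrF)'\,|X|^2 .
\]
Secondly, $\nabla_kX=\nabla_Xk$ and $\nabla_TX=\nabla_XT$, so \eqref{eq:conn}
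describes $\nabla X$ completely. In the splitting of $T\mc{M}$ into $H$ and the
span of $k$ and $T$, its diagonal blocks are $DX$ and a nilpotent map. The
off-diagonal blocks then give
\begin{align*}
\tr(\nabla X)^2-\tr(DX)^2
&=2s^{-1}h\bigl((rF-sA)(r+J)X,X\bigr)-2h\bigl((r+J)(A+s^{-1}FJ)X,X\bigr)\\
&=2F|X|^2-4r\,h(AX,X),
\end{align*}
where we used that $J$ and $AJ+JA$ are skew. Altogether,
\begin{equation}\label{eq:RicXX}
\Ric(X,X)=\Psi(X)-2m\,r\,h(AX,X)+(\mc{L}F)\,|X|^2 ,
\end{equation}
with
\[
\Psi(X):=\dv(D_XX)-X(\dv X)-\tr(DX)^2,\qquad
\mc{L}F:=s^{-m}\bigl(r(s^mF)'-s^mF\bigr).
\]

The left-hand side of \eqref{eq:RicXX} equals $\Lambda s|X|^2$, and $\Psi(X)$ is
independent of $r$. Differentiating in $r$ shows that $A$ is a multiple of the
identity. Being tracefree, $A=0$.

So $h$ descends to the leaf space $\mc{Q}$ of $T$. The fields $X$ under
consideration are the lifts of vector fields on $\mc{Q}$, and on them $D$ and
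$\dv$ are the Levi-Civita connection and the divergence of $(\mc{Q},h)$. The
Bochner formula on $\mc{Q}$ now says that $\Psi(X)=\Ric^h(X,X)$. Hence
\eqref{eq:RicXX} becomes $\Ric^h=(\Lambda s-\mc{L}F)\,h$. By Schur's lemma
\cite[Theorem 1.97]{Besse}, if the Ricci tensor of a connected Riemannian
manifold of dimension at least three is a function times the metric, then that
function is constant. As $\dim\mc{Q}=2m\geq4$, there is a constant $\ul\Lambda$
such that
\begin{equation}\label{eq:ODE}
\Ric^h=\ul\Lambda\,h,\qquad \mc{L}F=\Lambda s-\ul\Lambda .
\end{equation}

\step{4}{the radial equation}
From $r^2=s-1$ we find
\[
\mc{L}(s^{1-j})=(2m+1-2j)\,s^{1-j}-(2m+2-2j)\,s^{-j}.
\]
In particular $\mc{L}s=(2m+1)s-(2m+2)$ and $\mc{L}(s^{-m})=-s^{-m}$. The
recursion for the $a_j$ makes the following sum telescope:
\[
\mc{L}\Bigl(\sum_{j=0}^ma_js^{1-j}\Bigr)=(2m+1)s-2a_ms^{-m}.
\]
So a particular solution of the second equation in \eqref{eq:ODE} is
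\[
F_0=\frac{\ul\Lambda\,s}{2m+2}
+\Bigl(\frac{\Lambda}{2m+1}-\frac{\ul\Lambda}{2m+2}\Bigr)
\Bigl(\sum_{j=0}^ma_js^{1-j}-2a_ms^{-m}\Bigr).
\]
The function $G=s^m(F-F_0)$ satisfies $rG'=G$, whence $rG''=0$. Thus $\ul c:=G'$
is independent of $r$, also across $r=0$, and
\begin{equation}\label{eq:F}
F=F_0+\ul c\,r\,s^{-m}
\end{equation}
with $\ul c$ a smooth function on $\ul{\mc{M}}$.

\step{5}{the equation $\Ric(T,\cdot)=0$ on $H$}
Let $f$ be a function on $\mc{Q}$ and $Y$ the lift to $H$ of its $h$-gradient.
Then $V=s^{-1}Y$ is the $\wh g$-gradient of $f$. We apply \eqref{eq:Bochner} with
$U=T$. The term $T(\dv V)$ vanishes, because $\dv V=s^{-1}\dv Y$ and $\dv Y$ is a
function on $\mc{Q}$. As $\nabla V$ is self-adjoint, only the symmetric part of
$\nabla T$ contributes to $\tr(\nabla T\circ\nabla V)$. By \eqref{eq:LieT}, this
trace is $\frac12(TF)\ip{\nabla_kV}k$, which is zero since $\ip Vk=0$ and
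$\nabla_kk=0$. Finally, \eqref{eq:conn-T} gives
\[
\nabla_TV=s^{-1}\nabla_YT=s^{-2}F\,JY+\tfrac12s^{-1}(YF)\,k .
\]
The field $JY$ is Hamiltonian for the symplectic form $\dd\kappa$ on $\mc{Q}$, so
it is divergence-free. Using \eqref{eq:div} and \eqref{eq:F}, we obtain
\[
0=\Ric(T,V)=s^{-2}(JY)F+\tfrac12s^{-m}(s^{m-1}YF)'
=s^{-m-2}\Bigl(r\,(JY)\ul c+\tfrac12(1-r^2)\,Y\ul c\Bigr).
\]
This holds for all $r$ in an interval, so $Y\ul c=0$. The value of $Y$ at a point
is arbitrary, so $\dd\ul c$ annihilates $H$, and hence also $[H,H]$. Since $H$ is
contact, $\ul c$ is constant.

\subsection{Conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:hyp} implies condition 1 of Theorem~\ref{thm:twist}. That
theorem provides $(N,K)$ and $(H,J)$, and Proposition~\ref{prop:int} gives the
final equivalence. Put $\phi=\arctan r$. By Step 1, $(\phi,\varpi)$ is a
diffeomorphism onto an open subset of $(-\frac\pi2,\frac\pi2)\times\ul{\mc{M}}$.
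By Step 3 and Lemma~\ref{lem:aK}, $(H,J,\theta)$ is almost CR--Einstein with
$\ul\Sc=m\ul\Lambda+\|\Nh\|_h^2$. Since $s=\sec^2\phi$ and $\dd r=s\,\dd\phi$, the
metric \eqref{eq:normal} is \eqref{eq:metric} with $\lambda_0=F/s$. Dividing
\eqref{eq:F} by $s$ gives \eqref{eq:lambda0}, in which $\ul c$ is constant by
Step 5.
\end{proof}

\begin{rem}
The assumption $m>1$ enters the computations twice: in \eqref{eq:key}, which for
$m=1$ gives only $p=2\ii q$, and in Schur's lemma. The components $\Ric(k,T)$ and
$\Ric(T,T)$ were never needed.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AGSS} D.~V. Alekseevsky, M.~Ganji, G.~Schmalz and A.~Spiro.
Lorentzian manifolds with shearfree congruences and K\"ahler--Sasaki geometry.
\emph{Differential Geom. Appl.} 75 (2021), 101724. arXiv:2009.07179.

\bibitem{BB} F.~A. Bais and P.~Batenburg.
A new class of higher-dimensional Kaluza--Klein monopole and instanton solutions.
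\emph{Nuclear Phys. B} 253 (1985), 162--172.

\bibitem{Besse} A.~L. Besse. \emph{Einstein Manifolds}. Springer, Berlin, 1987.

\bibitem{FLT} A.~Fino, T.~Leistner and A.~Taghavi-Chabert.
Optical geometries. arXiv:2009.10012.

\bibitem{Gauduchon} P.~Gauduchon.
Hermitian connections and Dirac operators.
\emph{Boll. Un. Mat. Ital. B (7)} 11 (1997), suppl., 257--288.

\bibitem{GS} J.~N. Goldberg and R.~K. Sachs.
A theorem on Petrov types.
\emph{Acta Phys. Polon.} 22 (1962), suppl., 13--23.

\bibitem{Leitner} F.~Leitner.
On transversally symmetric pseudo-Einstein and Fefferman--Einstein spaces.
\emph{Math. Z.} 256 (2007), 443--459.

\bibitem{LN} J.~Lewandowski and P.~Nurowski.
Algebraically special twisting gravitational fields and CR structures.
\emph{Classical Quantum Gravity} 7 (1990), 309--328.

\bibitem{Matsumoto} Y.~Matsumoto.
Asymptotics of ACH-Einstein metrics.
\emph{J. Geom. Anal.} 24 (2014), 2135--2198. arXiv:1009.4163.

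\bibitem{NP} E.~Newman and R.~Penrose.
An approach to gravitational radiation by a method of spin coefficients.
\emph{J. Math. Phys.} 3 (1962), 566--578.

\bibitem{NT} P.~Nurowski and A.~Trautman.
Robinson manifolds as the Lorentzian analogs of Hermite manifolds.
\emph{Differential Geom. Appl.} 17 (2002), 175--195.

\bibitem{Ortaggio} M.~Ortaggio.
On the uniqueness of the Myers--Perry spacetime as a type II(D) solution in six
dimensions. \emph{J. High Energy Phys.} 06 (2017), 042.

\bibitem{OPP07} M.~Ortaggio, V.~Pravda and A.~Pravdov\'a.
Ricci identities in higher dimensions.
\emph{Classical Quantum Gravity} 24 (2007), 1657--1664. arXiv:gr-qc/0701150.

\bibitem{OPP09} M.~Ortaggio, V.~Pravda and A.~Pravdov\'a.
Higher dimensional Kerr--Schild spacetimes.
\emph{Classical Quantum Gravity} 26 (2009), 025008. arXiv:0808.2165.

\bibitem{OS} M.~Ortaggio and A.~Srinivasan.
Charging Kerr--Schild spacetimes in higher dimensions. arXiv:2309.02900.

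\bibitem{PP} D.~N. Page and C.~N. Pope.
Inhomogeneous Einstein metrics on complex line bundles.
\emph{Classical Quantum Gravity} 4 (1987), 213--225.

\bibitem{SO} A.~Srinivasan and M.~Ortaggio.
Charging higher-dimensional spacetimes with a generalized Kerr--Schild
transformation. arXiv:2609.01012.

\bibitem{TC} A.~Taghavi-Chabert.
Twisting non-shearing congruences of null geodesics, almost CR structures and
Einstein metrics in even dimensions.
\emph{Ann. Mat. Pura Appl. (4)} 201 (2022), 655--693. arXiv:2009.10935.

\bibitem{TC23} A.~Taghavi-Chabert.
Perturbations of Fefferman spaces over almost CR manifolds. arXiv:2309.16986.

\bibitem{YB} K.~Yano and S.~Bochner.
\emph{Curvature and Betti Numbers}. Annals of Mathematics Studies 32, Princeton
University Press, 1953.

\end{thebibliography}

\end{document}
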